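\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{Born Effective Charges of LiBC and Other Polar Networks:
Exact Tight-Binding Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The large and opposite Born charges of B and C in LiBC are analyzed by
solving exactly for the polarization of a two-sublattice tight-binding
insulator. For any dimension, cell size and gap, the Berry phase is a sum
of bond dipoles whose charges are the derivatives of one function. When
the bonds share a length and a hopping exponent $\beta$, the anomalous
charge of the cation sublattice (i) is positive, with a sharp lower bound
set by the electronic polarizability, and (ii) for two orbitals per cell
lies, in trace, between 1 and 3/2 times that bound. For the honeycomb
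layer it is found in closed form at every gap, and is proved to fall
strictly from the known Dirac value $3\sqrt3\beta/2\pi$. Without fitting,
the formulas give in-plane charges $+1.97$ for B and $-2.97$ for C, to be
compared with the first-principles values $+2.37$ and $-3.17$. The
experimental charges are also revised, to $+2.31$ and $-3.14$, by
correcting the dielectric constant used to extract them.
\end{abstract}
\maketitle

\section{Introduction}

LiBC is an insulating relative of MgB$_2$ that drew attention when its
hole-doped form was predicted to superconduct.\cite{rosner} Lee and
Pickett\cite{lee} computed its Born effective charges by density
functional linear response, and obtained in-plane values of $0.81$,
$2.37$ and $-3.17$ for Li, B and C. Two neighboring elements thus respond
to a field as if they were highly charged ions. Those authors attributed
this to covalency, and left open which reference charges the covalency
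should be measured from. Hlinka {\it et al.}\ confirmed the large values
by infrared (IR) reflectivity.\cite{hlinka}

The general mechanism is well established: moving an atom changes the
hopping amplitudes, and charge flows along the
bonds.\cite{harrison,lannoo,ghosez} Formulas for this anomalous charge
have been available in special cases. Harrison's bond orbital model
treats each bond in isolation.\cite{harrison} Bennetto and Vanderbilt
went beyond such perturbative estimates by evaluating the tight-binding
Berry phase numerically.\cite{bennetto} The diatomic chain has been
studied in detail.\cite{combes,villani} For the honeycomb layer,
De~Nittis and Lein found the charge pumped around closed
cycles,\cite{denittis} and the piezoelectric constant was tied to the
valley Chern number.\cite{droth,rostami}

The closest work is that of Bistoni {\it et al.},\cite{bistoni} who
showed in the Dirac approximation that the Born charge of gapped graphene
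is large and independent of the gap. Fachin {\it et al.}\ extended this
to topological models\cite{fachin24} and to doping and nuclear velocity
effects,\cite{fachin26} evaluating the full lattice numerically. LiBC
lies between the Dirac and isolated-bond limits, since its $\pi$ gap is
comparable to its hopping amplitude.

The aim here is a theory that needs neither limit. We obtain the
polarization of an arbitrary two-sublattice network
[Eq.~(\ref{dipole})], the sign of its anomalous charge
[Eq.~(\ref{sign})], a closed form for the honeycomb layer together with
its monotonic dependence on the gap [Eqs.~(\ref{closedZ}) and
(\ref{range})], and sharp relations to the electronic polarizability
[Eqs.~(\ref{lower})--(\ref{window})]. These statements are exact for the
Hamiltonian of Sec.~II. Their application to the real compound is an
estimate, which works for the in-plane B and C charges and does not
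reproduce the $\hat c$ axis values. All new numbers are hand evaluations
of the formulas given.

\section{Calculational Methods}

We take orthonormal cation orbitals of energy $+\Delta$ and anion
orbitals of energy $-\Delta$, with $\Delta>0$. A bond $b$ runs from an
anion orbital $j$ to a cation orbital $i$ along the vector $\bm d_b$, and
has a real amplitude $t_b$. The cell may contain any finite number of
orbitals and bonds. The Bloch Hamiltonian is
\begin{equation}
H=\begin{pmatrix}\Delta&T\\ T^\dagger&-\Delta\end{pmatrix},\qquad
T_{ij}=\sum_{b:\,j\to i}t_b\,e^{-i\bm k\cdot\bm d_b}.
\label{ham}
\end{equation}
There is one band of negative energy per anion orbital, and these bands
are filled with both spins. We write $E=(\Delta^2+T^\dagger T)^{1/2}$,
and $\av{\cdots}$ for the Brillouin zone average. The position operator
is diagonal in the orbitals. The dipole per cell $\bm p$, in units of
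$e$, is given by the Berry phase.\cite{ksv}

A displacement $u$ moves the orbitals and changes the $t_b$, with
$\Delta$ held fixed. The first effect gives the static charge $Q$ and the
second the anomalous charge, so that $Z^*=Q+Z^a$. For a displacement and
a field along any direction $x$, $Z^a$ and the polarizability per cell
$\alpha$ are the usual sums over filled states $o$ and empty states $e$:
\begin{align}
Z^a_{xx}&=4\,\mathrm{Re}\av{\sum_{o,e}
\frac{\langle o|x|e\rangle\langle e|\partial_uH|o\rangle}
{\varepsilon_e-\varepsilon_o}},\nonumber\\
\alpha_{xx}&=4e^2\av{\sum_{o,e}
\frac{|\langle e|x|o\rangle|^2}{\varepsilon_e-\varepsilon_o}},
\label{kubo}
\end{align}
where $\langle e|x|o\rangle=\langle e|[x,H]|o\rangle/
(\varepsilon_o-\varepsilon_e)$. If the orbitals fall into uncoupled
blocks with a common gap, the blocks contribute additively. Elements of
$\partial_uH$ between blocks drop out, because $x$ has none.

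LiBC has $a=2.752$~\AA\ and $c=7.058$~\AA.\cite{lee} It consists of flat
B-C honeycomb layers with bond length $d=a/\sqrt3$, stacked with B above
C, and with Li between the layers. We treat Li as a rigid ion of charge
$+1$. The $p_z$ orbitals form one block of the type (\ref{ham}), with B
as the cation. The two $sp^2$ hybrids along each bond form another, as in
the bond orbital approximation.\cite{harrison}

\section{Results}
\subsection{Bond Charges and Polarization}

Define
\begin{equation}
W=\av{\Tr\ln(\Delta+E)},\qquad q_b=t_b\frac{\partial W}{\partial t_b}.
\label{W}
\end{equation}
Let $\bm p_0$ be the dipole of the closed-shell point charges, for which
every anion orbital is full and every cation orbital is empty. Then
{\it for every Hamiltonian of the form (\ref{ham})},
\begin{equation}
\bm p=\bm p_0-\sum_b q_b\,\bm d_b .
\label{dipole}
\end{equation}

To prove this, put $S=[2E(E+\Delta)]^{-1/2}$ and
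\begin{equation}
U=\begin{pmatrix}-TS\\ (E+\Delta)S\end{pmatrix}.
\end{equation}
From $T^\dagger T=E^2-\Delta^2$ one finds $HU=-UE$ and $U^\dagger U=1$.
The columns of $U$ therefore span the filled bands, and they are smooth
in $\bm k$ since $E\ge\Delta$. Let $\bm r$ and $\bm r_-$ be the diagonal
matrices of all orbital positions and of the anion positions. For a
reciprocal lattice vector $\bm G$,
$U(\bm k+\bm G)=e^{-i\bm G\cdot\bm r}U(\bm k)e^{i\bm G\cdot\bm r_-}$, so
$Ue^{-i\bm k\cdot\bm r_-}$ is in the periodic gauge. The sum of the
Wannier centers is thus
$\Tr\bm r_- -\av{\mathrm{Im}\,\Tr U^\dagger\nabla U}$.

Terms in which $\nabla$ acts on $S$ or on $(E+\Delta)S$ are traces of
products of two Hermitian matrices, and are real. Since
$\nabla T=-i\sum_b\bm d_b\,t_b\,\partial T/\partial t_b$, what remains is
\begin{equation}
-\mathrm{Im}\,\Tr S^2T^\dagger\nabla T
=\sum_b\bm d_b\,t_b\,\mathrm{Re}\,\Tr S^2T^\dagger
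\frac{\partial T}{\partial t_b}.
\end{equation}
On the other hand,
\begin{equation}
dW=\av{\Tr S^2\,d(T^\dagger T)}=2\av{\mathrm{Re}\,\Tr S^2T^\dagger dT}.
\label{dW}
\end{equation}
The Wannier centers therefore sum to
$\Tr\bm r_-+\frac12\sum_bq_b\bm d_b$. Multiplying by $-2$ and adding the
ion cores gives Eq.~(\ref{dipole}).

The quantity $q_b$ counts the electrons that the anion returns to the
cation along bond $b$. Indeed, by Eq.~(\ref{dW}) the $q_b$ that end on
orbital $i$ add up to $2\av{(TS^2T^\dagger)_{ii}}$, which is its
occupation. Those that start on orbital $j$ add up to
$\av{(1-\Delta/E)_{jj}}$, which is its number of holes. The Born tensor
of any atom $\kappa$ follows:
\begin{equation}
Z^*_{\kappa,\mu\nu}=Q_\kappa\delta_{\mu\nu}
-\sum_b d_{b\mu}\frac{\partial q_b}{\partial u_{\kappa\nu}}.
\end{equation}
For LiBC the reference configuration in Eq.~(\ref{dipole}) is
Li$^+$B$^{3+}$C$^{4-}$, the closed-shell assignment remarked on in
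Ref.~\onlinecite{lee}. It applies however small $\Delta$ may be.

The limit $\Delta\to0$ is known in other settings. There $W$ becomes
$\av{\ln|\det T|}$, the free energy of the dimer model on the honeycomb
lattice,\cite{kos} and the $q_b$ of a benzenoid become its Pauling bond
orders.\cite{ham} Equation~(\ref{dipole}) reduces to the winding formula
for a chiral insulator.\cite{mondragon}

For a honeycomb layer with arbitrary amplitudes $t_1,t_2,t_3$, the matrix
$T$ is a single function $f(\bm k)$. The relative phases of its three
terms are uniformly distributed, so $\av{J_0(r|f|)}=\prod_bJ_0(t_br)$, as
in Kluyver's treatment of random walks.\cite{bswz} Inserting
$\ln[(\Delta+E)/2\Delta]=\int_0^\infty e^{-\Delta r}[1-J_0(r|f|)]\,dr/r$
in Eq.~(\ref{W}) gives
\begin{equation}
q_1=t_1\int_0^\infty e^{-\Delta r}J_1(t_1r)J_0(t_2r)J_0(t_3r)\,dr
\end{equation}
and its permutations. This determines the $\pi$ polarization at any gap
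and at finite in-plane strain or displacement.

\subsection{Effective Charges}

Now shift all cations by $u$ along $x$, and assume that
\begin{equation}
\partial t_b/\partial u=-\gamma\,d_{bx}\,t_b
\label{hyp}
\end{equation}
with a common $\gamma>0$. This holds with $\gamma=\beta/d^2$ when every
bond that has a projection on $x$ has the same length $d$, and
$t_b\propto|\bm d_b|^{-\beta}$. The prefactors of the $t_b$ and the
connectivity remain arbitrary.

We may take $T$ to be square by adding uncoupled orbitals. Let
$Tw_n=s_nv_n$ be its singular value decomposition, and put
$E_n=(\Delta^2+s_n^2)^{1/2}$, $K=i\partial T/\partial k_x$ and
$K_{mn}=v_m^\dagger Kw_n$. Then {\it the total anomalous charge of the
cations in the cell is}
\begin{equation}
Z^a_{xx}=2\gamma\Delta\av{\sum_{m,n}
\frac{|K_{mn}|^2}{E_mE_n(E_m+E_n)}}.
\label{sign}
\end{equation}
It is positive unless $K$ vanishes identically, and the anions carry its
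negative. The sign is thus fixed by the order of the two atomic levels,
whatever the band structure.

For the proof, define $0\le\theta_n<\pi/4$ by
$\cos2\theta_n=\Delta/E_n$. The filled states are
$(-v_n\sin\theta_n,\,w_n\cos\theta_n)$, with energy $-E_n$. The empty
states are $(v_m\cos\theta_m,\,w_m\sin\theta_m)$, with energy $E_m$. The
upper and lower off-diagonal blocks of $[x,H]$ are $K$ and $-K^\dagger$.
By Eq.~(\ref{hyp}), those of $\partial_uH$ are $-\gamma K$ and
$-\gamma K^\dagger$. With $\lambda=\cos\theta_m\cos\theta_n$ and
$\mu=\sin\theta_m\sin\theta_n$,
\begin{align}
\langle e|[x,H]|o\rangle&=\lambda K_{mn}+\mu K_{nm}^*\equiv X_{mn},
\nonumber\\
\langle e|\partial_uH|o\rangle&=-\gamma(\lambda K_{mn}-\mu K_{nm}^*).
\label{elements}
\end{align}
The cross terms cancel in the real part of Eq.~(\ref{kubo}), which leaves
\begin{equation}
Z^a_{xx}=4\gamma\av{\sum_{m,n}
\frac{\lambda^2|K_{mn}|^2-\mu^2|K_{nm}|^2}{(E_m+E_n)^2}}.
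\end{equation}
Exchange $m$ and $n$ in the second term. Equation~(\ref{sign}) then
follows from $\lambda^2-\mu^2=\frac12(\Delta/E_m+\Delta/E_n)$.

With two orbitals per cell, $T=f$ and
\begin{equation}
Z^a_{xx}=\gamma\Delta\av{|\partial f/\partial k_x|^2/E^3}.
\label{two}
\end{equation}
The cation orbital then holds $1-P$ electrons, where $P=\av{\Delta/E}$ is
the polarity. For an isolated bond along $x$, Eq.~(\ref{two}) gives
Harrison's result $\beta P(1-P^2)$.

\subsection{The Honeycomb Layer}

Let all three amplitudes equal $t$. Since
$\bm d_b\cdot\bm d_{b'}=-d^2/2$ for $b\ne b'$, we have
$|\nabla f|^2=\frac12d^2(9t^2-|f|^2)$. The in-plane tensor is isotropic,
so
\begin{equation}
Z^a_\pi=\frac\beta4\av{\frac{\Delta(9t^2-|f|^2)}{E^3}}.
\label{honey}
\end{equation}

To evaluate this average, introduce the polynomials
\begin{gather}
A=y(1+y)(1+9y),\nonumber\\
L=1+18y+9y^2,\qquad N=1+2y+9y^2,
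\end{gather}
and parametrize the gap by
\begin{equation}
\frac\Delta t=\frac{1-9y^2}{2\sqrt A},\qquad 0<y<\tfrac13 .
\label{param}
\end{equation}
With $t=1$, direct expansion gives
\begin{equation}
9+\Delta^2=\frac{L^2}{4A},\qquad
\frac{d\Delta}{dy}=-\frac{LN}{4A^{3/2}},
\label{algebra}
\end{equation}
so each $\Delta>0$ corresponds to exactly one $y$. Finally let
\begin{equation}
g=\frac{\Phi}{1+3y},\qquad
\Phi={}_2F_1\!\left(\tfrac13,\tfrac23;1;\zeta\right),
\label{g}
\end{equation}
with $\zeta=27y^2(1+y)/(1+3y)^3$. {\it At every gap},
\begin{align}
P_\pi&=(1-9y^2)\,g^2,\label{closedP}\\
Z^a_\pi&=\frac{\beta A}{2N}\,\frac{d}{dy}\left(Lg^2\right).
\label{closedZ}
\end{align}
Because $\zeta<1/2$, a few terms of the series
$\Phi=1+\frac29\zeta+\frac{10}{81}\zeta^2+\cdots$ suffice for numerical
work.

The derivation uses two published facts about the moments
$a_n=\av{|f|^{2n}}=1,3,15,93,\dots$ at $t=1$. The first is the
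recurrence\cite{bswz}
\begin{equation}
(n+1)^2a_{n+1}=(10n^2+10n+3)a_n-9n^2a_{n-1}.
\label{rec}
\end{equation}
The second is an identity of Clausen type,\cite{chan} which goes back to
Joyce's work on the simple cubic Green function.\cite{joyce} For small
$y$,
\begin{multline}
\sum_n\binom{2n}{n}a_n\left[\frac{-A}{(1-9y^2)^2}\right]^n\\
=(1-9y^2)\Big[\sum_na_n(-y)^n\Big]^2 .
\label{clausen}
\end{multline}

Equation~(\ref{rec}) says that $\sum_na_n(-y)^n$ is the power series
solution, with $g(0)=1$, of
\begin{equation}
(Ag')'=-3(1+3y)\,g,
\label{ode}
\end{equation}
where a prime denotes $d/dy$. That solution is Eq.~(\ref{g}). To see
this, note that $\zeta'=54y/(1+3y)^4$ and $1-\zeta=(1+9y)/(1+3y)^3$. The
hypergeometric equation becomes
$[A\Phi'/(1+3y)^2]'=24y\Phi/(1+3y)^4$, and substituting $\Phi=(1+3y)g$
gives Eq.~(\ref{ode}).

By Eq.~(\ref{param}), the left side of Eq.~(\ref{clausen}) is the
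binomial expansion of $\av{(1+|f|^2/\Delta^2)^{-1/2}}=P_\pi$. This proves
Eq.~(\ref{closedP}) for small $y$, and analyticity extends it to
$0<y<1/3$. Next, put $|f|^2=E^2-\Delta^2$ in Eq.~(\ref{honey}) to obtain
\begin{equation}
Z^a_\pi=-\frac\beta4\sqrt{9+\Delta^2}\,\frac{d}{d\Delta}
\left[\sqrt{9+\Delta^2}\,\frac{P_\pi}{\Delta}\right].
\label{ZfromP}
\end{equation}
The bracket equals $Lg^2$, and Eq.~(\ref{algebra}) gives
Eq.~(\ref{closedZ}).

The closed form shows that {\it $Z^a_\pi$ decreases strictly with
$\Delta/t$, and takes every value in the range}
\begin{equation}
0<Z^a_\pi<\frac{3\sqrt3}{2\pi}\,\beta\simeq0.827\,\beta .
\label{range}
\end{equation}
To prove it, set $\eta=-Ag'/g$, so that
$Z^a_\pi=\beta g^2[9(1+y)A-L\eta]/N$. Equation~(\ref{ode}) gives
$\eta'=3(1+3y)+\eta^2/A$. Hence $dZ^a_\pi/dy=\beta g^2R/N^2$, with
\begin{align}
R={}&\frac{LN}{A}\,\eta^2-2(17+27y+27y^2+81y^3)\,\eta\nonumber\\
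&+6+129y+288y^2-18y^3\nonumber\\
&+162y^4+729y^5 .
\end{align}
Since $\Phi$ increases with $y$, integration of Eq.~(\ref{ode}) gives
$-Ag'=3\int_0^y\Phi\,dy\le3y\Phi$. Thus
$\xi\equiv3y(1+3y)-\eta\ge0$. In terms of $\xi$,
\begin{align}
\frac{AR}{y}={}&6+96y+378y^2-576y^3\nonumber\\
&-2934y^4+4374y^6+LN\xi^2/y\nonumber\\
&+2\xi\,(14+128y+108y^2-432y^3-810y^4).
\end{align}
For $y\le1/3$ we have $576y^3\le64y$, $2934y^4\le326y^2$ and
$432y^3+810y^4\le78y$. Therefore $R>0$, and $Z^a_\pi$ grows with $y$
while $\Delta$ falls.

The end points follow from Eq.~(\ref{honey}). At large gap,
$Z^a_\pi\simeq3\beta t^2/2\Delta^2\to0$. As $\Delta\to0$, the weight
$\Delta/E^3$ concentrates at the two zeros of $f$, where
$|f|\simeq\frac32td\,|\delta\bm k|$. Its average tends to
$2/(\sqrt3\pi t^2)$, which gives the upper end of Eq.~(\ref{range}). That
end point is the Dirac value of Refs.~\onlinecite{bistoni,fachin24}, and
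we now see that it is a strict upper bound on the full lattice.

\subsection{Values for LiBC}

Adding the $\pi$ block and the three $\sigma$ bonds gives the in-plane
charges
\begin{align}
Z^*_{\rm B}&=(P_\pi+3P_\sigma-1)+Z^a_\sigma+Z^a_\pi,\nonumber\\
Z^a_\sigma&=\tfrac32\beta_\sigma P_\sigma(1-P_\sigma^2),
\end{align}
with $P_\sigma=\Delta_\sigma/(\Delta_\sigma^2+t_\sigma^2)^{1/2}$ and
$Z^*_{\rm C}=-1-Z^*_{\rm B}$. The same formula for $Z^*_{\rm B}$ holds in
hexagonal BN, which provides a second test.

We use Harrison's universal parameters,\cite{harrisonbook}
$t=0.63\,\hbar^2/md^2$ and $t_\sigma=3.26\,\hbar^2/md^2$, with
$\beta_\sigma=2$. The term values $(-\varepsilon_s,-\varepsilon_p)$ in eV
are $(13.46,8.43)$ for B, $(19.38,11.07)$ for C and $(26.22,13.84)$ for
N. Then $2\Delta$ is the difference in $\varepsilon_p$, and
$2\Delta_\sigma$ is the difference in $(\varepsilon_s+2\varepsilon_p)/3$.
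For the $\pi$ exponent we take $\beta=2.4$, which corresponds to the
graphene coupling $\gamma=1.2$~\AA$^{-2}$ quoted in
Ref.~\onlinecite{fachin24}.

\begin{table}[bt]
\caption{Contributions to the in-plane Born charge of boron. The
first-principles values are from Refs.~\onlinecite{lee,bistoni}.}
\label{parts}
\begin{tabular}{|l||c|c|}\hline\hline
 & LiBC & BN\\ \hline\hline
$d$ (\AA) & 1.589 & 1.446\\
$\Delta/t$ & 0.694 & 1.178\\
$y$ & 0.1386 & 0.0835\\
$P_\pi$ & 0.457 & 0.629\\
$P_\sigma$ & 0.186 & 0.314\\
$Z^a_\pi/\beta$ & 0.587 & 0.411\\ \hline
static charge $Q$ & 0.02 & 0.57\\
$Z^a_\sigma$ & 0.54 & 0.85\\
$Z^a_\pi$ & 1.41 & 0.99\\ \hline
$Z^*_{\rm B}$ & 1.97 & 2.41\\
first principles & 2.37 & 2.7\\ \hline\hline
\end{tabular}
\end{table}

The results are in Table~\ref{parts}. The static charges in LiBC are
close to $(+1,0,-1)$, so nearly all of the boron charge is anomalous. The
half difference $(Z^*_{\rm B}-Z^*_{\rm C})/2$, which governs the bond
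stretching mode, is 2.47, against 2.77 from first principles. The BN
value is low by the same 11\%. The Dirac formula overestimates $Z^a_\pi$
by 41\% in LiBC and by a factor of two in BN. The totals do depend on the
exponent: $\beta=2$ and $\beta=3$ would give $Z^*_{\rm B}=1.73$ and
$2.32$ in LiBC.

Because B lies above C, the $\pi$ block keeps the form (\ref{ham}) when a
vertical hopping $t_\perp$, with exponent $\beta_\perp$, is included. Then
\begin{equation}
T=\begin{pmatrix}f&h\\ h&f^*\end{pmatrix},\qquad
h=2t_\perp\cos\frac{k_zc}{2},
\end{equation}
and $E_\pm^2=\Delta^2+(|f|\pm h)^2$. Along $\hat c$, Eq.~(\ref{hyp})
holds with $\gamma=4\beta_\perp/c^2$, and $K$ is diagonal in the singular
basis. Equation~(\ref{sign}) gives, per B atom,
\begin{equation}
Z^a_{zz}=2\beta_\perp t_\perp^2\Delta
\av{\sin^2\frac{k_zc}{2}\left(E_+^{-3}+E_-^{-3}\right)}.
\end{equation}
To lowest order this is $0.59\,\beta_\perp(t_\perp/t)^2$ for LiBC. It
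vanishes for an isolated sheet, as expected.\cite{fachin26} The model
thus yields a strong anisotropy of the right sign. It does not give the
values $(1.46,0.61,-2.07)$ of Ref.~\onlinecite{lee}, which point to Li
covalency that we have omitted.

\subsection{Infrared Response}

LO-TO splittings depend on both $Z^*$ and $\epsilon_\infty$, and
correlations between the two have long been noted.\cite{lucovsky} In the
present model the connection is precise. {\it Every network that obeys
Eq.~(\ref{hyp}) satisfies}
\begin{equation}
Z^a_{xx}\ge 2\gamma\Delta\,\alpha_{xx}/e^2 .
\label{lower}
\end{equation}
In Eq.~(\ref{elements}), $\lambda+\mu=\cos(\theta_m-\theta_n)\le1$, so
the Cauchy-Schwarz inequality gives
$|X_{mn}|^2\le\lambda|K_{mn}|^2+\mu|K_{nm}|^2$. Summing over $m$ and $n$,
\begin{equation}
\alpha_{xx}\le4e^2\av{\sum_{m,n}\frac{|K_{mn}|^2}{(E_m+E_n)^3}}.
\end{equation}
Equation~(\ref{lower}) follows from $(E_m+E_n)^2\ge4E_mE_n$ and
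Eq.~(\ref{sign}).

{\it With two orbitals per cell, and all bonds of length $d$ and exponent
$\beta$, there is an identity valid in any dimension:}
\begin{equation}
\mathrm{tr}\,Z^a=\frac{3\beta\Delta}{e^2d^2}\,\mathrm{tr}\,\alpha
-\frac\beta2\,\Delta\frac{\partial P}{\partial\Delta},
\label{identity}
\end{equation}
where tr is the Cartesian trace. In this case
$\mathrm{Im}\,K_{11}=\partial|f|/\partial k_x$, and
Eq.~(\ref{elements}) gives
$|X_{11}|^2=|\partial f/\partial k_x|^2-(\partial E/\partial k_x)^2$.
Therefore
\begin{equation}
\mathrm{tr}\,\alpha=\frac{e^2}{2}
\av{\frac{|\nabla f|^2-|\nabla E|^2}{E^3}}.
\end{equation}
Equal bond lengths imply $\nabla^2f=-d^2f$. An integration by parts then
gives
\begin{equation}
\av{\frac{|\nabla E|^2}{E^3}}=\av{\frac{\nabla^2E^2}{6E^3}}
=\av{\frac{|\nabla f|^2-d^2|f|^2}{3E^3}}.
\end{equation}
Combining these with Eq.~(\ref{two}) and with
$\partial P/\partial\Delta=\av{|f|^2/E^3}$ proves Eq.~(\ref{identity}).
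Since $\partial P/\partial\Delta>0$,
\begin{equation}
1\le\frac{e^2d^2\,\mathrm{tr}\,Z^a}{2\beta\Delta\,\mathrm{tr}\,\alpha}
<\frac32 .
\label{window}
\end{equation}

Neither constant can be improved. An isolated bond has $\nabla E=0$ and
attains the first. The honeycomb layer approaches the second as
$\Delta\to0$, where $Z^a_\pi$ stays finite while
$\Delta\,\partial P/\partial\Delta\le P\to0$. For that layer,
Eq.~(\ref{ZfromP}) removes the derivative from Eq.~(\ref{identity}), so
the in-plane polarizability also has a closed form:
\begin{equation}
\alpha_\pi=\frac{3e^2d^2t^2}{\Delta(9t^2+\Delta^2)}
\left(\frac{Z^a_\pi}{\beta}+\frac{P_\pi}{4}\right).
\end{equation}

These relations hold block by block, and should not be used with the
total $\epsilon_\infty$ of a real solid. With the parameters above, the
$\pi$ and $\sigma$ blocks of LiBC give $\epsilon_\infty\simeq5.7$, less
than half the first-principles value. We use the latter for comparison
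with experiment.

Reference~\onlinecite{lee} reports $\epsilon_\infty^\perp=12.95$ and
$\epsilon_\infty^\parallel=11.24$. Their directions can be identified
from the sum rule\cite{gonze}
\begin{equation}
\sum_m(\omega^2_{LO,m}-\omega^2_{TO,m})
=\frac{4\pi e^2}{\epsilon_\infty V}
\sum_\kappa\frac{Z^{*2}_\kappa}{M_\kappa}.
\label{sumrule}
\end{equation}
The volume per formula unit is $V=23.15$~\AA$^3$, so
$4\pi e^2/V=2.126\times10^6$~amu\,cm$^{-2}$. The in-plane charges of that
paper give $\sum Z^{*2}/M=1.451$~amu$^{-1}$, and its splittings sum to
$(135^2+469^2)$~cm$^{-2}$. Hence $\epsilon_\infty=12.95$ in the plane.
Along $\hat c$ the corresponding numbers are $0.698$ and $302^2+200^2$,
which give $11.3$. The labels on $\epsilon_\infty$ therefore refer to the
$\hat c$ axis, whereas those on $Z^*$ refer to the layers.

Hlinka {\it et al.}\cite{hlinka} converted their measured in-plane mode
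strengths, 147 and 459~cm$^{-1}$, to charges using
$\epsilon_\infty=11.24$. Keeping their strengths and their assumed
eigenvectors, the charges should be multiplied by
$(12.95/11.24)^{1/2}=1.073$. As Table~\ref{compare} shows, the largest
difference between experiment and first-principles theory then drops from
0.24 to 0.06. The tight-binding charges, inserted in Eq.~(\ref{sumrule}),
give a combined strength of 450~cm$^{-1}$, against the measured
$(147^2+459^2)^{1/2}=482$~cm$^{-1}$.

\begin{table}[bt]
\caption{In-plane Born charges of LiBC. The Li value in the first row is
an assumption of the model.}
\label{compare}
\begin{tabular}{|l||ccc|}\hline\hline
 & Li & B & C\\ \hline\hline
tight binding, this work & 1 & 1.97 & $-2.97$\\
first principles\cite{lee} & 0.81 & 2.37 & $-3.17$\\ \hline
IR, $\epsilon_\infty=11.24$ (Ref.~\onlinecite{hlinka})
 & 0.78 & 2.15 & $-2.93$\\
IR, $\epsilon_\infty=12.95$ & 0.84 & 2.31 & $-3.14$\\ \hline\hline
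\end{tabular}
\end{table}

\section{Discussion and Summary}

The polarization of a two-sublattice network follows from the single
function $W$. When the bonds respond alike to stretching, the anomalous
charge has a definite sign and is bounded below by the polarizability.
For the honeycomb layer the static charge, the Born charge and the
polarizability all have closed forms, which join the Dirac limit to the
limit of weak, independent bonds.

These results affect how the LiBC charges should be read. The contrast
between B and C was taken in Ref.~\onlinecite{lee} as evidence that the
two atoms are chemically very different in this compound. The largest
term in that contrast, $Z^a_\pi$, in fact grows steadily as the two
atomic levels approach each other. This is why LiBC, with about half the
level splitting of BN, has an equally large bond stretching charge. The
size of $Z^*$ alone therefore says little about whether C dopes MgB$_2$
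in rigid band fashion.

The exact statements assume a single level for each sublattice within a
block, no hopping within a sublattice, a diagonal position operator and
independent electrons. A quantitative account of the $\hat c$ axis
charges and of $\epsilon_\infty$ will need at least Li orbitals and
on-site dipoles, and is not provided here.

\end{document}
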